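# THE OPTIMAL RATE OF CONVERGENCE FOR THE LARGEST EIGENVALUE OF COMPLEX SAMPLE COVARIANCE MATRICES WITH GENERAL ENTRIES

Claude

*Autonomous unpublished manuscript*

Let $X$ be an $n\times N$ matrix with independent standardized complex entries, let $l_1$ be the largest eigenvalue of $X^*X$, and let $n/N\to\gamma\in(0,\infty)$. For Gaussian entries, El Karoui showed that the distribution function of the renormalized $l_1$ approaches the Tracy–Widom distribution function $F_2$ at rate $N^{-2/3}$ on every half-line $[s_0,\infty)$. For general entries, the best known rate is $N^{-1/3+\varepsilon}$.

We prove that the rate $N^{-2/3}$ holds, uniformly on the whole real line, for all entry distributions with bounded moments, discrete ones included. The centering has to be corrected by the fourth cumulant of the entries. We also identify the term of order $N^{-2/3}$, with a remainder $O(N^{-5/6+\varepsilon})$ on half-lines. Apart from one exceptional combination of aspect ratio and fourth cumulant, no centering and scaling gives a faster rate.

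## 1. Introduction

The Tracy–Widom law is widely used as a null distribution for the largest sample eigenvalue. It is accurate in small dimensions, and for Gaussian data this is explained by a fast rate of convergence. The limit itself does not require Gaussian data. We ask here whether the fast rate does.

Let $X=(x_{i\alpha})$ be an $n\times N$ random matrix and $l_1$ the largest eigenvalue of $X^*X$. Throughout, $n,N\to\infty$ with $n/N\to\gamma\in(0,\infty)$. We call $X$ *admissible* if its entries are independent and, for fixed constants $C_p$,

$$\mathbb E x_{i\alpha}=\mathbb E x_{i\alpha}^2=0,\qquad \mathbb E|x_{i\alpha}|^2=1,\qquad \mathbb E|x_{i\alpha}|^p\le C_p\quad(p\ge3).$$

We write $\Phi$ for the distribution function of $l_1$ when the entries are standard complex Gaussian, and $F_2$ for the Tracy–Widom distribution function [23]. Set

$$\mu=(\sqrt n+\sqrt N)^2,\qquad \sigma=(\sqrt n+\sqrt N)(n^{-1/2}+N^{-1/2})^{1/3},$$

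$$h=\tfrac14(n^{-1/2}+N^{-1/2})^{4/3},\qquad \tau=4\sqrt{nN}/\mu,$$

so that $h\asymp N^{-2/3}$. For real $\kappa$, let

$$\mathcal E_{\tau,\kappa}(s)=\frac{1-2\tau}{5}\,s^2F_2'(s)+\Big(\frac{\tau-3}{10}+2\kappa\Big)F_2''(s).$$

In the Gaussian case, the convergence of $\Phi(\mu+\sigma s)$ to $F_2(s)$ is due to Forrester [10], Johansson [13] and Johnstone [14]. El Karoui [8] obtained the rate $N^{-2/3}$, and Ma [18] proved its real analog. Correction terms were studied by Choup [6], Forrester and Trinh [11] and Bornemann [2, 3]; see [17] for other unitary ensembles. We recall the two statements we need.

**Theorem 1.** *Fix $s_0\in\mathbb R$.*

(a) (El Karoui [8].) *There are explicit sequences $\tilde\mu,\tilde\sigma$ and a function $M$ such that, for $n\wedge N\ge N(s_0,\gamma)$ and $s\ge s_0$,*

$$(n\wedge N)^{2/3}|\Phi(\tilde\mu+\tilde\sigma s)-F_2(s)|\le M(s_0)e^{-s}.$$

(b) (Bornemann [2, Theorem 3.1], [3, Theorem 2.1].) *Uniformly in $s\ge s_0$,*

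$$\Phi(\mu+\sigma s)=F_2(s)+h\,\mathcal E_{\tau,0}(s)+O(h^2).$$

The function $M$ of [8] is unbounded at $-\infty$.

For non-Gaussian entries, the limit was established by Soshnikov [21] and Pillai and Yin [19], among others. Wang [25], building on Bourgade [4], obtained the rate $N^{-2/9+\varepsilon}$. The best result we know of is due to Schnelli and Xu [20]. For admissible $X$ they prove the rate $N^{-1/3+\varepsilon}$ for $(l_1-\mu)/\sigma$ on half-lines, and they suspect that the exponent $1/3$ is optimal for general entries.

We show that this loss comes entirely from the centering. Define

$$\kappa_{i\alpha}=\mathbb E|x_{i\alpha}|^4-2,\qquad \kappa=\frac1{nN}\sum_{i,\alpha}\kappa_{i\alpha},\qquad l_{n,N}=\frac{l_1-\mu\,(1+\kappa/\sqrt{nN})}{\sigma}.$$

**Theorem 2.** *Let $X$ be admissible and $n/N\to\gamma\in(0,\infty)$.*

(i) *For every $s_0\in\mathbb R$ and $\varepsilon>0$,*

$$\sup_{s\ge s_0}\big|\mathbb P(l_{n,N}\le s)-F_2(s)-h\,\mathcal E_{\tau,\kappa}(s)\big|=O(N^{-5/6+\varepsilon}).$$

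(ii) *The same supremum taken over all real $s$ is $o(N^{-2/3})$. In particular,*

$$\sup_{s\in\mathbb R}|\mathbb P(l_{n,N}\le s)-F_2(s)|=h\,\|\mathcal E_{\tau,\kappa}\|_\infty+o(N^{-2/3})=O(N^{-2/3}).$$

(iii) *Suppose also that the entries are symmetrically distributed and that $\mathbb E|x_{i\alpha}|^{2k}\le(C_0k)^k$ for all $k\ge1$. Then there is a constant $M$ such that, for all large $N$,*

$$\forall s\in\mathbb R\qquad (n\wedge N)^{2/3}|\mathbb P(l_{n,N}\le s)-F_2(s)|\le M\min(1,e^{-s}).$$

For Gaussian entries $\kappa=0$, and (iii) is the bound of Theorem 1(a) with neither $M$ nor the threshold for $N$ depending on $s_0$. Section 4.1 shows that the rate in (ii) is optimal.

Several of our tools come from earlier work. Cumulant expansions for random matrices go back to [15]. Their iterated use along an interpolation, and the cancellation of the odd terms, are central in [20]. Differentiating a single eigenvalue under a cutoff on the sum of inverse squared gaps is the device of Tao and Vu [22]. Shifts of the edge by the fourth cumulant are known for sparse matrices [12], and a kurtosis correction at the hard edge was found in [7].

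Our main estimate, Lemma 2, comes from an integration by parts along the top singular vectors. It is in the spirit of Malliavin's method for proving that a law is smooth. The identity behind it is an approximate loop equation; Bourgade and Huang [5] use such equations to prove universality.

Section 2 collects the known results we use and reduces the problem to a few estimates. Section 3 proves these estimates and Theorem 2. Section 4 discusses the centering and the form of the bound. Technical verifications are in the Appendix. All our parameters are symmetric in $n$ and $N$, so we assume from now on that $n\ge N$.

## 2. Outline of the proof

### 2.1. Review of known results

We write $Y\prec Y'$, or $Y=O_\prec(Y')$, if for all $\varepsilon,K>0$ we have $\mathbb P(|Y|>N^\varepsilon Y')\le N^{-K}$ for large $N$. We use this notation for deterministic quantities too. All such bounds are uniform in matrix indices, in the parameters $t$ and $E$ below, and over admissible matrices with given constants $C_p$. The letter $K$ always denotes an arbitrarily large fixed number. If $Y\prec Y'$ and $\mathbb E|Y|^2\le N^C$, then $\mathbb E|Y|\prec\mathbb EY'+N^{-K}$.

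Let

$$H=\sqrt N\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad G(z)=N(z-H)^{-1},\qquad J=\begin{pmatrix}I_n&0\\0&-I_N\end{pmatrix}.$$

The index $i$ runs over the first block, $\alpha,\beta$ over the second, and $a,b,c,d$ over both. The eigenvalues of $H$ are $\lambda=\lambda_1\ge\dots\ge\lambda_{n+N}=-\lambda$, with orthonormal eigenvectors $w=w_1,\dots,w_{n+N}$. Thus $l_1=\lambda^2/N$. Put

$$m=\sqrt{N/n},\qquad m_i=m,\qquad m_\alpha=1,\qquad \lambda_*=\sqrt{N\mu}=nm+N.$$

**Lemma 1** (Local law and rigidity). *Let $X$ be admissible, fix a small $\varepsilon>0$ and set $\eta=N^{1/3+\varepsilon}$. For large $N$, with probability at least $1-N^{-K}$,*

$$|\lambda-\lambda_*|\le\eta,\qquad \max_{a,b}\ \sup_{|E-\lambda_*|\le2\eta}|G_{ab}(E+\mathrm i\eta)-m_a1_{a=b}|\le N^{-1/3+\varepsilon}.$$

This is a rescaled form of [1, Theorems 2.4 and 2.10] and [16, Theorem 3.6], which are collected for our class of matrices in [20, Section 2.1]. We have replaced the deterministic approximation of $G$ by its value at the edge, at a cost $O((\eta/N)^{1/2})$.

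We also use the cumulant expansion [15]. Let $x$ be a complex random variable with finite moments, and let $\kappa^{p,q}$ be the joint cumulant of $p$ copies of $x$ and $q$ copies of $\bar x$. For smooth $\phi$,

$$\mathbb E[\bar x\phi(x)]=\sum_{p+q\le L}\frac{\kappa^{p,q+1}}{p!\,q!}\,\mathbb E[\partial^p\bar\partial^q\phi(x)]+O\Big(\mathbb E\Big[(1+|x|)^{L+2}\max_{p+q=L+1}\sup_{|\zeta|\le|x|}|\partial^p\bar\partial^q\phi(\zeta)|\Big]\Big).\tag{1}$$

The constant depends only on $L$ and the moments of $x$. The formula is exact for polynomials of degree at most $L$, and the general case follows from Taylor's formula at $0$.

Finally, under the assumptions of Theorem 2(iii),

$$\mathbb P(l_1\ge\mu+tN)\le C\exp\big(-cN\min(t^{3/2},t)\big),\qquad t>0.\tag{2}$$

For $t\le1$ this is due to Feldheim and Sodin [9, Corollary V.2.1]. For $t$ above a large constant it is the usual sub-Gaussian norm bound [24, Theorem 4.4.5]. Monotonicity covers the range in between.

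### 2.2. Strategy for the proof

Theorem 2 will follow from Theorem 1(b), the bound (2) and two propositions.

**Proposition 1.** *Let $X$ be admissible and $\Delta=\mu/\sqrt{nN}$. Uniformly in $x\in\mathbb R$,*

$$\mathbb P(l_1\le x+\kappa\Delta)=\Phi(x)+\frac\kappa2\big[\Phi(x+\Delta)-2\Phi(x)+\Phi(x-\Delta)\big]+O_\prec(N^{-5/6}).$$

**Proposition 2.** *For large $N$ and all $s\le0$,*

$$|\Phi(\mu+\sigma s)-F_2(s)|\le CN^{-2/3}e^{s}+CN^{-5/6}.$$

Proposition 2 is proved in Appendix A.5. The main work is Proposition 1.

The eigenvalue $\lambda$ fluctuates on the scale $N^{1/3}$. To reach a precision close to $N^{-5/6}$, we must smooth the indicator of $\{\lambda>E\}$ on a scale $\delta$ close to $N^{-1/2}$. Comparing $X$ with a Gaussian matrix then produces derivatives of the smoothed indicator, and the $r$th of these has size $\delta^{-r}$. We will show that their expectations are nevertheless small: each of the first three derivatives gains a factor $N^{-1/3}$.

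#### 2.2.1. The elements of the problem

Suppose that $\lambda$ is simple. Then $Jw$ is the eigenvector for $-\lambda$, so $w$ has mass $1/2$ on each block. Define

$$P=Nww^*,\qquad R^{(k)}=N\sum_{j\ge2}\frac{w_jw_j^*}{(\lambda-\lambda_j)^k},\qquad Q_k=\sum_{j\ge2}\frac1{(\lambda-\lambda_j)^k}.$$

Write $R=R^{(1)}$ and $Q=Q_2$, and set

$$g=\lambda-\lambda_2,\qquad\omega=\frac1{2\lambda},\qquad\Gamma=2\Big(Q_1-\frac\lambda N\Big),\qquad\theta=(N^{-2/3}+Q)^{1/2},\qquad\chi=e^{-Q^2}.$$

The factor $\chi$ cuts off small gaps. Any product containing it is defined to be $0$ where $\lambda$ is multiple.

Let $\mathcal A$ be the set of pairs of the form $(i,\alpha)$ or $(\alpha,i)$, and put $x_{\alpha i}=\bar x_{i\alpha}$. Using Wirtinger derivatives, define

$$D_{ab}=\sqrt N\frac{\partial}{\partial x_{ab}}\quad\big((a,b)\in\mathcal A\big),\qquad \mathcal V=\frac2{N^2}\sum_{(a,b)\in\mathcal A}P_{ab}D_{ab}.$$

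Then $D_{ab}H=Ne_ae_b^*$ and $\mathcal VH=ww^*-Jww^*J$. So the vector field $\mathcal V$ moves the eigenvalues $\pm\lambda$ outward at unit speed. It fixes the other eigenvalues and all the eigenvectors.

#### 2.2.2. Two classes of functions

We assign weights as follows:

- weight $0$ to the entries of $P$ and $R$;
- weight $1$ to $\Gamma$, $\omega$ and $N^{-1/3}$;
- weight $k$ to $Q_k$ and to the entries of $R^{(k)}$, for $k\ge2$.

Let $\mathcal P_k$ be the set of polynomials in these symbols, with deterministic coefficients, all of whose monomials have weight at least $k$. The coefficients, the degree and the number of terms are bounded independently of $N$. Our estimates are uniform once these bounds are fixed.

The next two facts are proved in Appendices A.1 and A.2.

**Fact 1.** *We have $D_{ab}\lambda=P_{ba}$, $D_{ab}P_{cd}=P_{ca}R_{bd}+R_{ca}P_{bd}$, and*

$$\mathcal V\lambda=1,\qquad\mathcal VP=0,\qquad\mathcal VR_{cd}\in\mathcal P_2,\qquad\mathcal VQ=-2Q_3-2\omega^3.$$

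*Moreover $D_{ab}\mathcal P_k\subset\mathcal P_k$, $\mathcal V\mathcal P_k\subset\mathcal P_{k+1}$, and $D_{ab}\chi,\ \mathcal V\chi\in\chi\mathcal P_5$.*

**Fact 2.** *For admissible $X$, on the event that $\lambda$ is simple,*

$$\lambda-\lambda_*\prec N^{1/3},\qquad P_{ab}\prec1,\qquad |R_{ab}-m_a1_{a=b}|+|\Gamma|\prec\theta,\qquad R^{(k)}_{ab}\prec\theta^k\quad(k\ge2),$$

$$\theta\prec N^{-1/3}+1/g,\qquad(2/g-\Gamma)_+\prec N^{-1/3}.$$

*These bounds hold simultaneously for all matrices obtained from $X$ by replacing one entry with a number of modulus at most $N^{1/10}$.*

Clearly $1/g\le\theta$, $\omega\le\theta$, and $Q_k\le\theta^k$ for $k\ge2$. Hence each $\Psi\in\mathcal P_k$ satisfies $\Psi\prec\theta^k(1+\theta)^C$. When $\theta\ge\log N$, the product $\chi(1+\theta)^C$ is smaller than any power of $N^{-1}$. Therefore

$$\chi\Psi\prec\chi\theta^k+N^{-K}\prec1\qquad(\Psi\in\mathcal P_k).\tag{3}$$

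Also, $|\chi\Psi|$ is always bounded by a polynomial in $N$ and $\|X\|$, so these bounds pass to expectations. The function $\chi\Psi$ is smooth on the whole space of matrices, because all its derivatives have the same form and vanish faster than any power of $g$ as $g\to0$.

Now fix $\varepsilon\in(0,1/4)$ and let

$$\delta=N^{-1/2+\varepsilon}.$$

Let $f:\mathbb R\to[0,1]$ be smooth and nondecreasing, with $\|f^{(r)}\|_\infty=O(\delta^{-r})$ for each $r$. The choice $f\equiv1$ is allowed. Let $\mathcal C_k$ consist of the sums of boundedly many terms

$$f^{(r)}(\lambda)\,\chi\,\Psi,\qquad r\ge0,\quad\Psi\in\mathcal P_{k'},\quad r+k'\ge k.$$

By Fact 1, each $\mathcal C_k$ is stable under the operators $D_{ab}$.

#### 2.2.3. What has to be controlled

We write $\langle\cdot\rangle$ for the average over the indices $i$ and $\alpha$.

**Lemma 2.** *If $X$ is admissible and $F\in\mathcal C_k$, then $\mathbb EF\prec N^{-(k\wedge3)/3}$.*

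**Lemma 3.** *Let $X$ be admissible, $T_{i\alpha}=\frac14D_{i\alpha}^2D_{\alpha i}^2(f(\lambda)\chi)$ and $\ell=(1+m)/2$. Then*

$$m^{-2}\,\mathbb E\langle T_{i\alpha}\rangle=\ell\,\mathbb E[f'(\lambda)\chi]+\frac{\ell^2}2\,\mathbb E[f''(\lambda)\chi]+O_\prec(N^{-5/6}).$$

Lemma 2 will show that only the terms $T_{i\alpha}$ matter along an interpolation between $X$ and a Gaussian matrix. Lemma 3 then gives a closed equation for the smoothed distribution function.

## 3. Proof

### 3.1. Two identities

Let $Z=(z_{i\alpha})$ be a standard complex Gaussian matrix independent of $X$, and let $\mathcal S$ be a set of positions $(i,\alpha)$. For $t\in[0,1]$, let $X_t$ have entries $\sqrt t\,x_{i\alpha}+\sqrt{1-t}\,z_{i\alpha}$ on $\mathcal S$ and $x_{i\alpha}$ elsewhere. It is admissible, with constants independent of $t$ and $\mathcal S$.

**Lemma 4.** *Let $X$ be admissible. Let $F\in\mathcal C_0$, or let $F=\chi\theta^k$ for a real $k\ge0$. If the fixed integer $L$ is large enough, then*

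$$\mathbb E[(\mathcal V+\Gamma)F]=\sum_{2\le p+q\le L}N^{-(p+q-1)/2}\frac1{N^2}\sum_{(a,b)\in\mathcal A}c^{p,q}_{ab}\,\mathbb E[D_{ab}^pD_{ba}^q(P_{ab}F)]+O(N^{-K})\tag{4}$$

*with bounded deterministic coefficients $c^{p,q}_{ab}$. Also, for $0<t<1$,*

$$\frac d{dt}\mathbb EF(X_t)=\sum_{(i,\alpha)\in\mathcal S}\ \sum_{3\le p+q\le L}\frac{(p+q)\,t^{(p+q)/2-1}\,\kappa^{p,q}_{i\alpha}}{2\,p!\,q!\,N^{(p+q)/2}}\,\mathbb E[D_{i\alpha}^pD_{\alpha i}^qF(X_t)]+O(N^{-K}),\tag{5}$$

*where $\kappa^{p,q}_{i\alpha}$ are the cumulants of $x_{i\alpha}$.*

*Proof.* We first bound the remainders in (1). Since $D_{ab}\theta^2\in\mathcal P_2$, each $D$-derivative of $\chi\theta^k$ or of $P_{ab}\chi\theta^k$ is a sum of terms $\chi\theta^{k-2l}\Psi$ with $\Psi\in\mathcal P_{2l}$. As in (3), such a term satisfies

$$\chi\theta^{k-2l}\Psi\prec\chi\theta^k+N^{-K}.\tag{6}$$

So for both kinds of $F$, the $D$-derivatives of order $j$ of $F$ and of $P_{ab}F$ are $O_\prec(N^{C}\delta^{-j})$, with $C$ independent of $j$. By Fact 2 this remains true under the supremum in (1). Each derivative in an entry of $X$ is $N^{-1/2}D_{ab}$, and $N^{-1/2}\delta^{-1}=N^{-\varepsilon}$. The remainders, summed over all entries, are therefore $O(N^{C'-\varepsilon L})$ with $C'$ independent of $L$.

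To prove (4), write $\lambda=w^*Hw=N^{-1/2}\sum_{\mathcal A}\bar x_{ab}P_{ab}$ and apply (1) to each $\mathbb E[\bar x_{ab}P_{ab}F]$. By Fact 1,

$$\sum_{\mathcal A}D_{ab}P_{ab}=\sum_{\mathcal A}(P_{aa}R_{bb}+R_{aa}P_{bb})=N\operatorname{tr}R=N^2Q_1.$$

The terms with $p+q\le1$ in the expansion of $\mathbb E[\lambda F]$ thus add up to

$$\frac1N\sum_{\mathcal A}\mathbb E[D_{ab}(P_{ab}F)]=N\,\mathbb E[Q_1F]+\frac N2\,\mathbb E[\mathcal VF].$$

Multiplying the expansion by $2/N$ gives (4).

To prove (5), differentiate in $t$. Apply (1) and its conjugate to the factors $\bar x_{i\alpha}$ and $x_{i\alpha}$, and Gaussian integration by parts to $\bar z_{i\alpha}$ and $z_{i\alpha}$. The second-order terms cancel because the covariances agree. The other terms are those displayed. $\square$

### 3.2. Repulsion between the top two eigenvalues

**Lemma 5.** *For admissible $X$ and each real $k\ge0$, we have $\mathbb E[\chi\theta^k]\prec N^{-(k\wedge3)/3}$.*

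*Proof.* Write $M_k=\mathbb E[\chi\theta^k]$, and let $0\le k<2$. Since $Q_3\le Q/g$ and $\omega^2\le Q$, Fact 1 gives

$$0\le-\mathcal VQ\le2Q(1/g+\omega).$$

Hence $\mathcal V\chi\ge0$ and $\mathcal V\theta^k\ge-k\theta^k(1/g+\omega)$. It follows that

$$(\mathcal V+\Gamma)(\chi\theta^k)\ge\chi\theta^k\Big(\frac{2-k}g-(2/g-\Gamma)_+-k\omega\Big).$$

By (4) and (6), the expectation of the left side is $O_\prec(N^{-1/2}M_k+N^{-K})$. By Fact 2, the last two terms in the bracket are $O_\prec(N^{-1/3})$. So $\mathbb E[\chi\theta^k/g]\prec N^{-1/3}M_k+N^{-K}$. As $\theta\prec N^{-1/3}+1/g$, we get

$$M_{k+1}\prec N^{-1/3}M_k+N^{-K},\qquad0\le k<2.$$

From $M_0\le1$ we obtain $M_1\prec N^{-1/3}$. Hölder's inequality gives $M_k\le M_1^k$ for $k\in[0,1]$, and the recursion then proves the lemma for all $k<3$. For $k\ge3$, use $\chi\theta^k\prec\chi\theta^{k'}+N^{-K}$ with $k'<3$ arbitrarily close to $3$. $\square$

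### 3.3. Proof of Lemma 2

We show by induction on the integer $\nu\ge0$ that, for all $r,k\ge0$ and $\Psi\in\mathcal P_k$,

$$\mathbb E[f^{(r)}(\lambda)\chi\Psi]\prec N^{-((r+k)\wedge3)/3}+N^{-\nu\varepsilon}\delta^{-r}.\tag{7}$$

The lemma follows by taking $\nu$ large. For $\nu=0$, (7) follows from (3). For $r=0$ and any $\nu$, it follows from (3) and Lemma 5.

Assume (7) for $\nu$. Let $r\ge1$ and apply (4) to $F=f^{(r-1)}(\lambda)\chi\Psi$. By Fact 1, the left side of (4) equals

$$\mathbb E[f^{(r)}(\lambda)\chi\Psi]+\mathbb E[f^{(r-1)}(\lambda)\chi\Psi_1]\qquad\text{with }\Psi_1\in\mathcal P_{k+1}.$$

The induction hypothesis bounds the second term by $N^{-((r+k)\wedge3)/3}+N^{-\nu\varepsilon}\delta^{1-r}$. This is small enough, because $\delta\le N^{-\varepsilon}$.

On the right side of (4), a derivative of $P_{ab}F$ of order $j\ge2$ is a sum of terms $f^{(r')}(\lambda)\chi\Psi'$ with $r-1\le r'\le r-1+j$ and $\Psi'\in\mathcal P_k$. By the induction hypothesis, the contribution of order $j$ is dominated by

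$$N^{-(j-1)/2}\big(N^{-((r+k-1)\wedge3)/3}+N^{-\nu\varepsilon}\delta^{1-r-j}\big)\le N^{-((r+k)\wedge3)/3}+N^{-(\nu+1)\varepsilon}\delta^{-r}.$$

This proves (7) for $\nu+1$. $\square$

### 3.4. Interpolation with the Gaussian matrix

Let $X'$ be obtained from an admissible $X$ by replacing boundedly many rows and columns with independent Gaussian ones. Then

$$\mathbb EF(X)-\mathbb EF(X')\prec N^{-5/6}\qquad\text{for every }F\in\mathcal C_1.\tag{8}$$

Indeed, (5) then has $O(N)$ terms, and each is $O_\prec(N^{-3/2}N^{-1/3})$ by Lemma 2.

**Lemma 6.** *Let $X_t=\sqrt tX+\sqrt{1-t}Z$. Let $F=f^{(r)}(\lambda)\chi$ with $r\ge0$, and $T_{i\alpha}=\frac14D_{i\alpha}^2D_{\alpha i}^2F$. Then*

$$\frac d{dt}\mathbb EF(X_t)=2t\kappa\,m^{-2}\,\mathbb E\langle T_{i\alpha}(X_t)\rangle+O_\prec(N^{-5/6}).$$

*Proof.* We bound the terms of (5). Let $Y=D_{i\alpha}^pD_{\alpha i}^qF$ with $p+q\ge3$. By Fact 1, $Y\in\mathcal C_1$. The estimates on $\mathbb EY$ below hold for every admissible matrix, hence for $X_t$.

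*Order at least five.* By Lemma 2, these terms contribute $O_\prec(N^2N^{-5/2}N^{-1/3})=O_\prec(N^{-5/6})$.

*Order four with $p\ne q$.* The function $F$ depends only on the singular values. So multiplying row $i$, or column $\alpha$, by $e^{\mathrm i\vartheta}$ multiplies $Y$ by $e^{\mathrm i(q-p)\vartheta}$. Thus $\mathbb EY=0$ whenever $p\neq q$ and that row or column is Gaussian. By (8), $\mathbb EY\prec N^{-5/6}$ in general. These terms contribute $O_\prec(N^2N^{-2}N^{-5/6})$.

*Order three.* Here $p\ne q$, and we use the row and the column in turn. Apply (5) to $Y$, with $\mathcal S$ equal to row $i$. At the Gaussian end, $\mathbb EY=0$. There are three kinds of terms.

- Those of order at least four contribute $O_\prec(N\cdot N^{-2}N^{-1/3})$.
- Those of order three at the position $(i,\alpha)$ contribute $O_\prec(N^{-3/2}N^{-1/3})$.
- For $\beta\ne\alpha$, the function $D_{i\beta}^{p'}D_{\beta i}^{q'}Y\in\mathcal C_1$ is still multiplied by $e^{\mathrm i(q-p)\vartheta}$ when column $\alpha$ is rotated. By (8) its expectation is $O_\prec(N^{-5/6})$. So the other terms of order three contribute $O_\prec(N\cdot N^{-3/2}N^{-5/6})$.

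Hence $\mathbb EY\prec N^{-4/3}$. In the expansion for $F$, the terms of order three therefore contribute $O_\prec(N^2N^{-3/2}N^{-4/3})=O_\prec(N^{-5/6})$.

*The case $p=q=2$.* Since $\kappa^{2,2}_{i\alpha}=\kappa_{i\alpha}$, these terms add up to $2tN^{-2}\sum\kappa_{i\alpha}\mathbb ET_{i\alpha}$. If rows $i,i'$ and columns $\alpha,\alpha'$ are Gaussian, then $\mathbb ET_{i\alpha}=\mathbb ET_{i'\alpha'}$ by permutation symmetry. By (8), in general $\mathbb ET_{i\alpha}=\mathbb E\langle T_{i\alpha}\rangle+O_\prec(N^{-5/6})$. Finally, $N^{-2}\sum\kappa_{i\alpha}=m^{-2}\kappa$. $\square$

Lemma 6 also lets us remove the cutoff. For $F=\chi$ we have $T_{i\alpha}\in\mathcal C_3$, so $\frac d{dt}\mathbb E\chi(X_t)\prec N^{-5/6}$. Appendix A.3 shows that $\mathbb E[1-\chi(Z)]\prec N^{-1}$. Therefore

$$\mathbb E[1-\chi(X_t)]\prec N^{-5/6},\qquad0\le t\le1.\tag{9}$$

### 3.5. Proof of Lemma 3

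We write $Y\approx Y'$ when $\mathbb EY-\mathbb EY'\prec N^{-5/6}$, and we omit the argument $\lambda$ of $f'$ and $f''$. By Lemma 2, every element of $\mathcal C_3$ is $\approx0$. We need three further rules.

**(R1)** *If $Y\prec\theta^2(1+\theta)^C$ and $\chi Y$ is polynomially bounded in $N$ and $\|X\|$, then $f'\chi Y\approx0$.*

Since $f'\ge0$, the expectation is dominated by $\mathbb E[f'\chi\theta^2]+N^{-K}$, and $f'\chi\theta^2\in\mathcal C_3$.

**(R2)** *If $\Psi\in\mathcal P_0$ involves only entries of $P$ and $R$, then $f''\chi\Psi\approx-f'\chi\Gamma\Psi$. If also $\Psi\prec\theta(1+\theta)^C$, then $f''\chi\Psi\approx0$.*

Apply (4) to $f'\chi\Psi\in\mathcal C_1$. The right side is $O_\prec(N^{-1/2}N^{-1/3})$, and $f'\,\mathcal V(\chi\Psi)\in\mathcal C_3$ by Fact 1. This gives the first claim. The second then follows from (R1).

**(R3)** *If $r\in\{1,2\}$, $S\in\{P,R\}$, and $a\ne b$ lie in the same block, then*

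$$f^{(r)}\chi P_{aa}S_{aa}\approx f^{(r)}\chi\,(P_{aa}S_{bb}+P_{ab}S_{ba}).$$

By (8) we may assume that the rows, or columns, $a$ and $b$ are Gaussian. The law of $X$ is then invariant under the group $U(2)$ acting on them. This action conjugates $P$ and $S$, and it fixes $\lambda$ and $\chi$. So, for indices in $\{a,b\}$, the tensor $\mathbb E[f^{(r)}\chi P_{cd}S_{c'd'}]$ is $U(2)$-invariant. It is therefore a linear combination of $1_{c=d}1_{c'=d'}$ and $1_{c=d'}1_{d=c'}$, and both of these satisfy the identity.

We now evaluate $T_{i\alpha}$. Set

$$U=P_{ii}R_{\alpha\alpha}+P_{\alpha\alpha}R_{ii},\qquad V=P_{\alpha i}R_{i\alpha}+P_{i\alpha}R_{\alpha i},\qquad W=R_{ii}R_{\alpha\alpha}.$$

Appendix A.4 shows that, up to an element of $\mathcal C_3$,

$$T_{i\alpha}=f'\chi\,\big[(U+V)W+A'\big]+\tfrac12f''\chi\,\big[U^2+4WP_{ii}P_{\alpha\alpha}+B'\big].\tag{10}$$

Here $A'$ and $B'$ are polynomials in the entries of $P$ and $R$. Each monomial of $A'$ has at least two factors from $\{R_{i\alpha},R_{\alpha i}\}$, and each monomial of $B'$ has at least one.

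Write $R_{aa}=m_a+\xi_a$. By Fact 2, $\xi_a$, $R_{i\alpha}$ and $R_{\alpha i}$ are $O_\prec(\theta)$. So (R1) and (R2) give $T_{i\alpha}\approx f'\chi A+\frac12f''\chi B$, where

$$A=P_{ii}(m+\xi_i+2m\xi_\alpha)+P_{\alpha\alpha}(m^2+m^2\xi_\alpha+2m\xi_i)+mV,$$

$$B=P_{ii}^2+m^2P_{\alpha\alpha}^2+6mP_{ii}P_{\alpha\alpha}.$$

It remains to average over $i$ and $\alpha$. We have $\langle P_{ii}\rangle=m^2/2$ and $\langle P_{\alpha\alpha}\rangle=1/2$. Let $\Pi$ and $\Pi'$ each be one of the block projections $(I\pm J)/2$. From $Rw=0$ and $RJw=N\omega Jw$ we get

$$\operatorname{tr}(\Pi P\Pi P)=N^2/4,\qquad\operatorname{tr}(\Pi P\Pi'R)=\pm N^2\omega/4.$$

As $\omega\prec N^{-1}$, the term $\langle V\rangle$ can be dropped by (R1).

Next, average (R3) over the pairs $a\ne b$ in one block. Including the pairs $a=b$ costs $O_\prec(N^{-1})$. With the two traces above, this gives, in either block,

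$$f'\chi\langle P_{aa}\xi_a\rangle\approx f'\chi\langle P_{aa}\rangle\langle\xi_a\rangle,\qquad f''\chi\langle P_{aa}^2\rangle\approx2f''\chi\langle P_{aa}\rangle^2.$$

To find $\langle\xi_a\rangle$, use

$$\operatorname{tr}R=N\Gamma/2+\lambda,\qquad\operatorname{tr}JR=N(n-N)/\lambda.$$

The second identity holds because $w_j^*Jw_j=0$ when $\lambda_j\ne0$, and $\operatorname{tr}J=n-N$. Now $\lambda-\lambda_*\prec N^{1/3}$, $\lambda_*=nm+N$ and $N(n-N)/\lambda_*=nm-N$. Hence $\sum_i\xi_i$ and $\sum_\alpha\xi_\alpha$ both equal $N\Gamma/4+O_\prec(N^{1/3})$. That is,

$$\langle\xi_i\rangle=m^2\Gamma/4+O_\prec(N^{-2/3}),\qquad\langle\xi_\alpha\rangle=\Gamma/4+O_\prec(N^{-2/3}).$$

These errors are covered by (R1). Substituting, we find

$$\langle T_{i\alpha}\rangle\approx\frac{m^2}2\Big[f'\chi\Big(1+m+\frac{1+4m+m^2}4\,\Gamma\Big)+\frac{1+3m+m^2}2\,f''\chi\Big].$$

By (R2), $f'\chi\Gamma\approx-f''\chi$. The bracket becomes $(1+m)f'\chi+\frac14(1+m)^2f''\chi$, which proves the lemma. $\square$

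### 3.6. Proof of Proposition 1

Choose $f$ equal to $0$ on $(-\infty,-\delta]$ and to $1$ on $[\delta,\infty)$. All the estimates above are uniform over the translates of $f$. With $X_t$ as in Lemma 6, let

$$u(t,E)=\mathbb E\big[f(\lambda(X_t)-E)\,\chi(X_t)\big].$$

Lemma 2 gives $\partial_Eu\prec N^{-1/3}$ and $\partial_E^3u\prec N^{-1}$. In Lemma 6 with $r=2$ we have $T_{i\alpha}\in\mathcal C_3$, so $\partial_t\partial_E^2u\prec N^{-5/6}$. Lemma 6 with $r=0$ and Lemma 3 give

$$\partial_tu=2t\kappa\Big(-\ell\,\partial_Eu+\frac{\ell^2}2\,\partial_E^2u\Big)+O_\prec(N^{-5/6}).$$

Since $\kappa$ and $\ell$ are bounded, it follows that

$$\frac d{dt}u(t,E+\kappa\ell t^2)=t\kappa\ell^2\,\partial_E^2u(0,E)+O_\prec(N^{-5/6}).$$

Integrate in $t$, and replace the second derivative by a second difference, at a cost $O_\prec(N^{-1})$. We obtain

$$u(1,E+\kappa\ell)=u(0,E)+\frac\kappa2\big[u(0,E+\ell)-2u(0,E)+u(0,E-\ell)\big]+O_\prec(N^{-5/6}).\tag{11}$$

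If $|E'-E|\le\delta$, then $f(\lambda-E-2\delta)\le1_{\lambda>E'}\le f(\lambda-E+2\delta)$. So (9) and the bound on $\partial_Eu$ give

$$\mathbb P(\lambda(X_t)>E')=u(t,E)+O_\prec(N^{-5/6+\varepsilon}).\tag{12}$$

Suppose that $|x-\mu|\le N^{1/2}$, and put $E=\sqrt{Nx}$. Since $\Delta\sqrt N/(2\sqrt\mu)=\ell$, for bounded $c$ we have

$$\sqrt{N(x+c\Delta)}=E+c\ell+O(N^{-1/2}).$$

As $l_1=\lambda^2/N$, (11) and (12) give the proposition for such $x$, with error $O_\prec(N^{-5/6+\varepsilon})$.

If $|x-\mu|>N^{1/2}$, Lemma 1 shows that the probabilities in the proposition are all within $N^{-K}$ of $0$, or all within $N^{-K}$ of $1$. Since $\varepsilon$ is arbitrary, the proof is complete. $\square$

### 3.7. Proof of Theorem 2

We use the standard facts that all derivatives of $F_2$ decay faster than any exponential at $\pm\infty$, and that $1-F_2(s)\le Ce^{-s^{3/2}}$ for $s\ge0$.

Take $x=\mu+\sigma s$ in Proposition 1. The left side is then $\mathbb P(l_{n,N}\le s)$. In the variable $s$, the second difference has step $\Delta/\sigma=2\sqrt h$.

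(i) Apply Theorem 1(b) on $[s_0-1,\infty)$. By Taylor's formula, the second difference equals $4hF_2''(s)+O(h^2)$. Since $\mathcal E_{\tau,0}+2\kappa F_2''=\mathcal E_{\tau,\kappa}$, the claim follows.

(ii) Let $s\le s_0\le-1$. Propositions 1 and 2 give

$$|\mathbb P(l_{n,N}\le s)-F_2(s)|\le CN^{-2/3}\Big(e^{s_0}+\sup_{t\le s_0+1}|F_2''(t)|\Big)+O_\prec(N^{-5/6}),$$

with $C$ independent of $s_0$. Also, $\sup_{s\le s_0}|\mathcal E_{\tau,\kappa}(s)|\to0$ as $s_0\to-\infty$, uniformly in $N$. Combine this with (i), let $N\to\infty$, and then let $s_0\to-\infty$.

(iii) For $s\le0$, use (ii). For $0\le s\le\frac17\log N$, use (i) with $\varepsilon=1/42$; in this range $N^{-5/6+\varepsilon}\le N^{-2/3}e^{-s}$. For $s\ge\frac17\log N$ and $N$ large, (2) gives

$$\mathbb P(l_{n,N}>s)\le C\exp\big(-c\min(s^{3/2},N^{1/3}s)\big)\le Ce^{-6s}\le CN^{-5/7}e^{-s}.$$

The last bound also holds for $1-F_2(s)$. $\square$

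## 4. Discussion

### 4.1. Centering and scaling

The correction to the centering is necessary. We have $(l_1-\mu)/\sigma=l_{n,N}+2\kappa\sqrt h$, so Theorem 2(ii) gives

$$\sup_{s\in\mathbb R}\Big|\mathbb P\Big(\frac{l_1-\mu}\sigma\le s\Big)-F_2(s)\Big|=2|\kappa|\sqrt h\,\|F_2'\|_\infty+O(N^{-2/3}).$$

With the Gaussian centering, the exact rate is thus $N^{-1/3}$ whenever $\kappa$ stays away from $0$. For that centering and for complex entries, this confirms what Schnelli and Xu suspected.

With one exception, no further affine adjustment improves the order of the error.

**Corollary.** *Let $X$ be admissible. Some centering and scaling of $l_1$ has Kolmogorov distance $o(N^{-2/3})$ from $F_2$ if and only if $\tau\to1/2$ and $\kappa\to1/8$.*

*Proof.* The function $\mathcal E_{\tau,\kappa}$ vanishes at $(\tau,\kappa)=(1/2,1/8)$, so the condition is sufficient by Theorem 2(ii).

Conversely, suppose that $\mathbb P(l_{n,N}\le a_N+(1+b_N)s)=F_2(s)+o(h)$ uniformly in $s$. Convergence of types gives $a_N,b_N\to0$. By Theorem 2(i), uniformly on compact sets,

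$$(a_N+b_Ns)F_2'(s)+h\,\mathcal E_{\tau,\kappa}(s)=o(h+|a_N|+|b_N|).$$

The functions $F_2'$, $sF_2'$, $s^2F_2'$ and $F_2''$ are linearly independent. Otherwise $\log F_2'$ would be a polynomial, whereas $\log F_2'(s)\sim-\frac43s^{3/2}$ at $+\infty$. Hence $a_N$ and $b_N$ are $o(h)$, and both coefficients of $\mathcal E_{\tau,\kappa}$ tend to $0$. $\square$

The condition $\tau\to1/2$ means that $\gamma=17\pm12\sqrt2$.

### 4.2. The form of the bound

Some tail assumption is needed in Theorem 2(iii). Indeed $l_1\ge|x_{11}|^2$, so bounded moments alone cannot give the factor $e^{-s}$ for all $s$. We use the extra assumptions only through (2).

No part of the proof requires the entries to have a density. For example, all three parts of Theorem 2 apply to entries uniform on $\{\pm1,\pm\mathrm i\}$, with $\kappa=-1$.

We do not claim that the remainder exponent $5/6$ is optimal. Real entries are not covered, because Lemma 5 uses the quadratic level repulsion of the complex case.

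## APPENDIX

### A.1. Proof of Fact 1

From $D_{ab}H=Ne_ae_b^*$ we get $D_{ab}\lambda=P_{ba}$ and $D_{ab}G_{cd}(z)=G_{ca}(z)G_{bd}(z)$. Expand

$$G(\lambda+y)=\sum_{k\ge0}G^{[k]}y^{k-1},\qquad G^{[0]}=P,\qquad G^{[k]}=(-1)^{k-1}R^{(k)}\quad(k\ge1).$$

Differentiating at fixed $y$ and comparing coefficients gives

$$D_{ab}G^{[k]}_{cd}=\sum_{j=0}^{k+1}G^{[j]}_{ca}G^{[k+1-j]}_{bd}+kP_{ba}G^{[k+1]}_{cd}.$$

For $k=0$ this is the formula for $D_{ab}P_{cd}$. For $k\ge2$, every term on the right has weight $k$ or $k+1$. Taking traces gives the first of the formulas

$$D_{ab}Q_k=k\big(R^{(k+1)}_{ba}-P_{ba}Q_{k+1}\big),\qquad D_{ab}\Gamma=2D_{ab}Q_1-\frac{2P_{ba}}N,\qquad D_{ab}\omega=-2\omega^2P_{ba}.$$

So $D_{ab}$ never lowers the weight.

Under $\mathcal V$, each gap $\lambda-\lambda_j$ grows at unit speed, except the gap to $-\lambda$, which grows at speed $2$. The eigenvectors are fixed. Hence $\mathcal VP=0$, $\mathcal V\omega=-2\omega^2$, and

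$$\mathcal VR^{(k)}=-kR^{(k+1)}-k\omega^{k+1}JPJ,\qquad\mathcal VQ_k=-kQ_{k+1}-k\omega^{k+1},\qquad\mathcal V\Gamma=-2Q-2\omega^2-\frac2N.$$

So $\mathcal V$ raises the weight by at least one. Finally, $D_{ab}\chi=-2\chi Q\,D_{ab}Q$ and $\mathcal V\chi=-2\chi Q\,\mathcal VQ$ belong to $\chi\mathcal P_5$. $\square$

### A.2. Proof of Fact 2

In this subsection $\varepsilon>0$ is arbitrarily small and $\eta=N^{1/3+\varepsilon}$. We work on the event of Lemma 1. We may also assume that all entries of $X$ have modulus at most $N^{1/10}$.

Replacing one entry adds $N(\zeta e_ie_\alpha^*+\bar\zeta e_\alpha e_i^*)$ to $H$, with $|\zeta|\le2N^{-2/5}$. By the resolvent identity, the entries of $G(E+\mathrm i\eta)$ change by $O(N^{-2/5})$. So the bound on $G$ in Lemma 1 persists, with an extra factor $2$.

Along the segment from $H$ to the modified matrix, as long as $|\lambda-\lambda_*|\le2\eta$, every unit top eigenvector satisfies

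$$N|w(a)|^2\le\eta\,|\operatorname{Im}G_{aa}(\lambda+\mathrm i\eta)|\le2N^{2\varepsilon}.$$

The top eigenvalue is convex along the segment. Its one-sided derivatives are values of the quadratic form of the perturbation at such eigenvectors, so they are $O(N^{2\varepsilon-2/5})$. By continuity, $|\lambda-\lambda_*|\le\eta+1$ on the whole segment. What follows therefore applies to $X$ and to all its modifications at once.

Write $G(\lambda+\mathrm i\eta)=G_1-\mathrm iG_2$ with $G_1,G_2$ Hermitian, and let $g_j=\lambda-\lambda_j$. The entries of $G_1-\operatorname{diag}(m_a)$ and of $G_2$ are $O(N^{-1/3+\varepsilon})$. The spectral theorem gives the matrix inequalities

$$0\le P\le\eta G_2,\qquad0\le R-G_1=N\sum_{j\ge2}\frac{\eta^2\,w_jw_j^*}{g_j(g_j^2+\eta^2)}\le\frac\eta g\,G_2,$$

$$0\le R^{(k)}\le g^{2-k}\Big(\frac1\eta+\frac\eta{g^2}\Big)G_2\qquad(k\ge2).$$

The entries of a positive semidefinite matrix are bounded by its largest diagonal entry. This proves the bounds on $P$, $R$ and $R^{(k)}$. Taking the trace for $k=2$ gives $Q\prec N^{-2/3}+g^{-2}$, which is the bound on $\theta$.

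Finally, $N^{-1}\operatorname{tr}G_1=\lambda_*/N+O(N^{-1/3+\varepsilon})$, so

$$\frac\Gamma2=\sum_{j\ge2}\frac{\eta^2}{g_j(g_j^2+\eta^2)}+O(N^{-1/3+\varepsilon}).$$

The sum is at most $CN^{2\varepsilon}/g$, and its first term is at least $1/g-1/\eta$. Both bounds on $\Gamma$ follow. $\square$

### A.3. The cutoff for Gaussian entries

For the Gaussian matrix, the conditional density of $\lambda$ given $\lambda_2,\dots,\lambda_N$ is proportional to

$$\varrho(\lambda)=\lambda^{2(n-N)+1}e^{-\lambda^2/N}\prod_{j=2}^N(\lambda^2-\lambda_j^2)^2,\qquad\lambda>\lambda_2.$$

We have $\varrho'/\varrho=\Gamma$, and $\varrho$ vanishes quadratically at $\lambda_2$. Let $0\le k<2$, and write $\mathbb E'$ for the conditional expectation. Integrating $(g^{-k}\varrho)'$ gives

$$(2-k)\,\mathbb E'g^{-k-1}=\mathbb E'\big[g^{-k}(2/g-\Gamma)\big],$$

and the left side is finite. Apply Hölder's inequality conditionally and then take expectations:

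$$\mathbb Eg^{-k-1}\le(2-k)^{-k-1}\,\mathbb E(2/g-\Gamma)_+^{k+1}\prec N^{-(k+1)/3}.$$

The last step uses Fact 2 and the deterministic bound $2/g-\Gamma\le2\lambda/N$. Moreover,

$$1-\chi\le\min(1,\theta^4)\le\theta^{k+1}\prec N^{-(k+1)/3}+g^{-k-1}.$$

Taking $k$ arbitrarily close to $2$ gives $\mathbb E[1-\chi]\prec N^{-1}$. $\square$

### A.4. Proof of (10)

Let $\lambda+y(z)$ be the top eigenvalue of $H+N(ze_ie_\alpha^*+\bar ze_\alpha e_i^*)$. Then $T_{i\alpha}$ is the coefficient of $|z|^4$ in the Taylor expansion of $f(\lambda)\chi$ along this perturbation.

The terms in which $\chi$ is differentiated lie in $\mathcal C_3$, and so do the terms containing $f'''$ or $f''''$. What remains is $f'\chi$ times the coefficient of $|z|^4$ in $y$, plus $\frac12f''\chi$ times the coefficient of $|z|^4$ in $y^2$.

The perturbation has rank two. The ratio of the perturbed and unperturbed characteristic polynomials at $\lambda+y$ is therefore

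$$(1-zG_{\alpha i})(1-\bar zG_{i\alpha})-|z|^2G_{ii}G_{\alpha\alpha},\qquad G=G(\lambda+y).$$

Write $G=P/y+S$, with $S=R-yR^{(2)}+\cdots$. The double pole cancels, because $P_{i\alpha}P_{\alpha i}=P_{ii}P_{\alpha\alpha}$. After multiplication by $y$, the eigenvalue equation reads

$$y\big[(1-zS_{\alpha i})(1-\bar zS_{i\alpha})-|z|^2S_{ii}S_{\alpha\alpha}\big]=zP_{\alpha i}+\bar zP_{i\alpha}+|z|^2\big(P_{ii}S_{\alpha\alpha}+P_{\alpha\alpha}S_{ii}-P_{\alpha i}S_{i\alpha}-P_{i\alpha}S_{\alpha i}\big).$$

This determines the Taylor coefficients of $y$ recursively, as elements of $\mathcal P_0$. Replacing $S$ by $R$ changes them by elements of $\mathcal P_2$, and so changes $T_{i\alpha}$ by an element of $\mathcal C_3$.

Make this replacement, and put $p=zP_{\alpha i}+\bar zP_{i\alpha}$ and $\rho=zR_{\alpha i}+\bar zR_{i\alpha}$. Then

$$y=\frac{p+|z|^2(U-V)}{1-\rho-|z|^2(W-R_{i\alpha}R_{\alpha i})}.$$

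Up to monomials with at least two off-diagonal entries of $R$, the part of $y$ of degree four is $2p\rho|z|^2W+|z|^4(U-V)W$. The coefficient of $|z|^2$ in $p\rho$ is $V$. So the coefficient of $|z|^4$ is $(U+V)W$.

Up to monomials with at least one off-diagonal entry of $R$, the part of $y^2$ of degree four is $|z|^4U^2+2p^2|z|^2W$. Its coefficient of $|z|^4$ is $U^2+4WP_{ii}P_{\alpha\alpha}$. $\square$

### A.5. Proof of Proposition 2

For a real function $k$, let $[k]$ be the operator on $L^2(s,\infty)$ with kernel $k(x+y-s)$. Its Hilbert–Schmidt norm satisfies

$$\|[k]\|_2^2=\int_s^\infty(z-s)k(z)^2\,dz.$$

We use three statements from [8, Section 2] about the functions called $\varphi_\tau$ and $\psi_\tau$ there. We call them $\varphi$ and $\psi$, and put $k_\pm=(\varphi\pm\psi)/\sqrt2$.

- We have $\Phi(\tilde\mu+\tilde\sigma s)=\det(I-S)$ and $F_2(s)=\det(I-\bar S)$, where $S=[k_+]^2-[k_-]^2$ and $\bar S=[\mathrm{Ai}]^2$. These are compressions of the Laguerre and Airy projections, so $0\le S,\bar S\le I$.
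- For $z\ge0$, $|k_+(z)-\mathrm{Ai}(z)|\le CN^{-2/3}e^{-z/2}$ and $|k_-(z)|\le CN^{-1/3}e^{-z/2}$. This is [8, Fact 2.2.1].
- With $x=\tilde\mu+\tilde\sigma z$, the functions $x\varphi(z)$ and $x\psi(z)$ solve Whittaker's equation in $x$, with parameters $(n+N)/2$ and $(n-N\mp1)/2$.

By its definition in [8], $\tilde\mu$ is a harmonic mean of the two numbers $(\sqrt{n\mp1/2}+\sqrt{N\pm1/2})^2$, with weights $\frac12+O(N^{-1})$. These numbers differ from $\mu$ by bounded amounts that are opposite up to $O(N^{-1})$. So $\tilde\mu=\mu+O(N^{-1})$. Similarly, $\tilde\sigma=\sigma(1+O(N^{-1}))$.

*Extending the bounds to the left.* In the variable $z$, the two Whittaker equations read $Y''=(v\mp v_1)Y$, where

$$v=\tilde\sigma^2\,\frac{(x-\mu)\big(x-(\sqrt n-\sqrt N)^2\big)}{4x^2},\qquad v_1=\tilde\sigma^2\,\frac{n-N}{2x^2}.$$

Since $\sigma^3=\mu^2/\sqrt{nN}$, on $[-2\log N,1]$ we have $v=z+O(N^{-2/3}(1+z^2))$ and $v_1=O(N^{-1/3})$. The functions $y_+=(x/\tilde\mu)k_+-\mathrm{Ai}$ and $y_-=(x/\tilde\mu)k_-$ satisfy

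$$y_+''-zy_+=(v-z)(\mathrm{Ai}+y_+)-v_1y_-,\qquad y_-''-zy_-=(v-z)y_--v_1(\mathrm{Ai}+y_+).$$

On $[0,1]$ we know that $y_+=O(N^{-2/3})$ and $y_-=O(N^{-1/3})$. The equations give the same bounds for the second derivatives there, and hence for the first derivatives.

The Airy functions $\mathrm{Ai}$ and $\mathrm{Bi}$ are bounded on $(-\infty,0]$ and have constant Wronskian. Variation of constants therefore gives, for $z\le0$,

$$|y_\pm(z)|\le C\big(|y_\pm(0)|+|y_\pm'(0)|\big)+C\int_z^0|y_\pm''(t)-ty_\pm(t)|\,dt.$$

The integral of $|v-z|+|v_1|$ over $[-2\log N,0]$ tends to $0$, so $y_+$ and $y_-$ are uniformly bounded there. Inserting this in the same inequality gives first $y_-=O(N^{-1/3}(1+|z|))$, and then $y_+=O(N^{-2/3}(1+|z|)^3)$. As $x/\tilde\mu=1+O(N^{-2/3}|z|)$, the functions $k_-$ and $k_+-\mathrm{Ai}$ obey the same bounds.

As in [8, Lemma 2], we conclude that for $-2\log N\le s\le1$,

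$$\|S-\bar S\|_1\le\|[k_+-\mathrm{Ai}]\|_2\,\|[k_++\mathrm{Ai}]\|_2+\|[k_-]\|_2^2\le CN^{-2/3}(1+|s|)^C.$$

*Comparing the determinants.* Let $S_t=(1-t)\bar S+tS$. Its eigenvalues $\nu_j$ lie in $[0,1]$, so

$$\Big|\frac d{dt}\det(I-S_t)\Big|\le\|S-\bar S\|_1\sup_j\prod_{l\ne j}(1-\nu_l)\le\|S-\bar S\|_1\,e^{1-\operatorname{tr}S_t}.$$

Moreover $\operatorname{tr}S_t\ge\operatorname{tr}\bar S-\|S-\bar S\|_1$, and for $s\le0$,

$$\operatorname{tr}\bar S=\int_s^\infty(z-s)\mathrm{Ai}(z)^2\,dz\ge c|s|^{3/2}.$$

It follows that

$$|\Phi(\tilde\mu+\tilde\sigma s)-F_2(s)|\le CN^{-2/3}e^s,\qquad-2\log N\le s\le1.$$

For $-\log N\le s\le0$, passing from $(\tilde\mu,\tilde\sigma)$ to $(\mu,\sigma)$ moves $s$ by $O(N^{-1}\log N)$. Since $F_2$ is Lipschitz, this proves the proposition in that range. For $s<-\log N$, both distribution functions are $O(N^{-5/6})$, by monotonicity and the bound $F_2(s)\le e^{-\operatorname{tr}\bar S}$. $\square$
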